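# Short Proofs for Dynamic Connectivity in Disk Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the five dynamic connectivity bounds for disk graphs due to Baumann, Kaplan, Klost, Knorr, Mulzer, Roditty and Seiferth. The most involved of them, for deletions with arbitrary radii, follows from two random choices. Each disk joins the clique of the first point it contains in a randomly ordered set of test points, and each disk receives a random level. The total time improves from O(n log⁵ n) to O(n log⁴ n), and the space from O(n log² n) to O(n log n).

## 1. Introduction

Let S be a set of n closed disks in the plane, where disk s has center c_s and radius r_s > 0. The disk graph G(S) joins two disks if they meet. As S changes, a query asks whether two given disks are connected in G(S). We write log Ψ for 1 + log₂ Ψ.

**Theorem.** There are connectivity structures with the following bounds.

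| | Updates | Radii | Update time | Query time | Space |
|---|---|---|---|---|---|
| (a) | deletions | arbitrary | O(n log⁴ n) in total | O(log n / log log n) | O(n log n) |
| (b) | insertions | in [1, Ψ] | O(log Ψ log⁴ n) | O(α(n)) amortized | O(n log Ψ log n) |
| (c) | both | in [1, Ψ] | O(Ψ log⁴ n) | O(log n / log log n) | O(Ψ n log n) |
| (d) | both | 1 | O(log² n) | O(log n / log log n) | O(n) |

Update times are amortized, and in (a)–(c) they are expected. In (a), the total includes preprocessing, and the deletion order is oblivious to the random choices. The value Ψ is known in advance.

**Previous results.** Baumann et al. [1] proved (b), (c) and (d). For oblivious deletions they proved two bounds, both implied by (a):

- O(n log⁵ n) time and O(n log² n) space for arbitrary radii;
- O(n log Ψ log⁴ n) time and O(n(log n + log Ψ)) space for radii in [1, Ψ].

To our knowledge these remain the best bounds for deletions.

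Later results are incomparable with the Theorem. Kaplan et al. [2] give a simple insertion-only structure for arbitrary radii with update time O(log⁶ n). Chan and Huang [3] handle both kinds of update for arbitrary radii in time about n^{7/8}. S. de Berg et al. [4] make the space in (c) logarithmic in Ψ, with an extra factor log Ψ in the update time. Wang [5] announced a faster nearest-neighbor structure with applications to this problem, but has since reported an error that invalidates it.

**What is new.** The main contribution is the proof of (a), in Sections 3 and 4, with its improved bounds.

- The proof in [1] builds a sparse graph from a compressed quadtree, a heavy-path decomposition, biased search trees, and three kinds of regions cut out by cones and annuli. We replace all of this by one random permutation and the edge bound for planar graphs (Lemma 2).
- The proof in [1] modifies the shallow-cutting machinery inside a nearest-neighbor structure in order to sample from it. We use that structure only as a black box (Lemma 3).

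For (b) and (c) we streamline the approach of [1]. Plain grid cells replace the regions in (b), and a single lattice replaces the quadforest and Minkowski covers in the connectivity graph of (c). Part (d) already had a short proof, and we derive it from (c) for completeness. No lemma of [1] is assumed.

**Credit for ideas.** Representing cliques by extra vertices, keeping a random witness, and routing queries through maximal disks all come from [1]. The matchings in Section 6 come from [6].

Sparse clique decompositions of disk graphs were obtained with shifted quadtrees by Chan and Huang [7] and by M. de Berg and Cabello [8]. The existence statement in Lemma 2 can be deduced from [8], so what is new there is the proof. That proof is a backwards analysis, as for randomized incremental Delaunay triangulation [9]. Zhou, Cao and Zhang [10] recently combined randomization with the planarity of Delaunay graphs for online hitting sets. The random levels are those of skip lists [11].

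## 2. Tools

Besides search trees and union–find, we use three published structures. All three are also used in [1].

**Nearest neighbors** ([6, Theorem 8.3], [12, Corollary 4.3]). A set of k weighted points can be stored in O(k log k) space so that an additively weighted nearest-neighbor query takes O(log² k) time. Insertions take O(log² k) and deletions O(log⁴ k) amortized expected time.

Giving each center c_t the weight −r_t yields a *detector*: given a disk or a point, it returns a stored disk that meets it, or reports that there is none.

**Graph connectivity** ([13], with linear space by [14]). A graph on N vertices can be maintained in linear space with O(log² N) amortized time per edge update and O(log N / log log N) time per connectivity query.

**Pseudolines** ([15], used only for (d)). Consider k graphs of continuous functions on ℝ, any two of which meet exactly once and cross there. Given constant-time primitives on the curves, their upper envelope can be maintained in O(k) space with O(log² k) time per update, and evaluated at a point in O(log k) time.

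Inside the geometric structures, we break ties by enlarging the radii by distinct infinitesimals. This changes no intersection, and it makes a detector's answers independent of its own random bits.

We work on the real RAM. Sections 5 and 6 also use the floor function, as does the body of [1]. Section 7 removes it.

## 3. Linked partitions

A *linked partition* of S consists of a partition of S into cliques and a set of pairs (s, C), called *links*, where s is a disk and C is one of the cliques. Write C(t) for the clique containing t. We require:

> Whenever s and t meet, including when s = t, at least one of (s, C(t)) and (t, C(s)) is a link.

Let S′ ⊆ S be the set of disks currently present. A link (s, C) is *live* if s ∈ S′ and s meets a disk of C ∩ S′. The live links form a bipartite graph H on the disks and the cliques.

**Lemma 1.** Two disks of S′ are connected in G(S′) if and only if they are connected in H.

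*Proof.* For every t ∈ S′, the pair (t, C(t)) is a live link. Suppose that s, t ∈ S′ meet and, say, (s, C(t)) is a link. Then this link is live, and s, C(t), t is a path in H.

Conversely, if (s, C) and (t, C) are live, then s and t both meet members of the clique C ∩ S′. Hence they are connected in G(S′). ∎

## 4. Deletions: proof of (a)

### A partition with few links

**Lemma 2.** Any n disks have a linked partition with O(n log n) links. It can be found in O(n log⁴ n) expected time and O(n log n) space.

*Proof.* Give each disk s the 25 *test points*

c_s + r_s·(a, b), where a, b ∈ {−2, −1, 0, 1, 2}.

If t meets s and r_t ≥ r_s, then t contains a test point of s. To see this, shrink t towards a point of s ∩ t until its radius is r_s. The shrunken disk lies in t and has its center within 2r_s of c_s. Some test point of s is within r_s/√2 of that center.

*Construction.* List all m = 25n test points in uniformly random order p₁, …, p_m, treating coincident points as different items. Put a disk in C_i if p_i is the first point of the list that it contains. Every disk contains its own center, so this partitions S into cliques, some possibly empty.

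Call (i, j) an *incidence* if p_j lies in a disk of C_i. For each incidence, link the owner of p_j to C_i. By the first paragraph, this gives a linked partition. Let K be the number of incidences.

*Counting.* For a set R of test points, call a pair in R *Delaunay* if some disk contains that pair and no other member of R. There are at most 3|R| Delaunay pairs.

For points at distinct locations, this holds because the corresponding segments form a plane graph. By convexity, no segment contains a third point of R. For two pairs with no common point, subtract the functions |x − c|² − r² of their two disks. The difference is affine, negative on one pair and positive on the other, so the segments are disjoint. Finally, a point that coincides with another point of R is in at most one Delaunay pair, so the bound holds in general.

If (i, j) is an incidence, then some disk contains p_i and p_j but none of p₁, …, p_{i−1}. So either j = i, or j > i and {p_i, p_j} is a Delaunay pair of R = {p₁, …, p_i, p_j}.

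Fix i < j. Given the set R, the pair {p_i, p_j} is uniform among its i(i+1)/2 pairs. Hence

Pr[(i, j) is an incidence] ≤ 3(i+1) / (i(i+1)/2) = 6/i.

Summing over i and j gives

E[K] ≤ μ := m + 6m(1 + ln m) = O(n log n).

*Computing the cliques.* Put all disks in a detector. For i = 1, …, m, as long as the detector finds a disk containing p_i, delete that disk and put it in C_i. This takes O(n log⁴ n) expected time.

*Computing the incidences.* Run the following recursion, starting with I = {1, …, m} and with Q the set of all test points.

1. Build a detector for the disks of the cliques C_i with i ∈ I. Let Q′ be the set of points of Q that lie in one of these disks. Discard the detector.
2. If I = {i}, output (i, j) for every p_j ∈ Q′. Otherwise recurse on both halves of I with the set Q′.

Each disk is inserted into O(log n) detectors. Each point of Q′ has an incidence with some i ∈ I, so the sets Q′ at any one depth have total size at most K. There are therefore O(m + K log n) queries. The expected time is O(n log⁴ n), and the working space is O(n log n).

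If the output exceeds 2μ incidences, start again with a new permutation. By Markov's inequality, each attempt succeeds with probability at least 1/2. ∎

### Noticing when a link dies

**Lemma 3.** Let B be a set of at most n disks, deleted in an oblivious order. We may start or stop *watching* any disk s at any time, and we are told as soon as a watched disk meets no remaining disk of B. With k deletions and w watched disks, the total expected time is

O(|B| log² n + k log⁴ n + w log³ n),

and the space is O(|B| log n + w).

This is the disk revealing structure of [1], whose bound has w log⁴ n as its last term.

*Proof.* Give each b ∈ B an independent level ℓ(b) ∈ {0, 1, 2, …} with Pr[ℓ(b) ≥ j] = 2^{−j}. The largest level L has expectation O(log n). Keep one detector for each nonempty level.

For a watched disk s, query the detectors from level L downwards until one returns a disk. That disk is the *witness* of s, and we put s in a doubly linked list stored with it. When a disk is deleted, remove it from its detector. Then, for each s in its list, resume the search at the level where it stopped. If the levels run out, report s.

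Since B only shrinks, a query that failed once would fail again. So the reports are correct, and s causes at most L + 1 failed queries. Also, the witness of s always has maximum level among the remaining disks that meet s.

Each successful query for s produces a different witness. Extend the deletion order to all of B, and let b₁, …, b_d be the disks that meet s, in reverse order of deletion. Whenever b_i is present, so are b₁, …, b_{i−1}. Thus, for i ≥ 2, the disk b_i can become the witness only if

ℓ(b_i) ≥ M := max{ℓ(b₁), …, ℓ(b_{i−1})}.

We have

Pr[ℓ(b_i) ≥ M] = 2 Pr[ℓ(b_i) > M] ≤ 2/i.

The equality follows by conditioning on M. The inequality follows by symmetry, since at most one of i levels is a strict maximum.

Summing over i, the disk s causes O(log n) queries in expectation. Each takes O(log² n) time. ∎

### Proof of (a)

Compute the linked partition of Lemma 2. For each clique C, apply Lemma 3 with B = C, watching every disk linked to C. Store the live links in the graph connectivity structure. By Lemma 1, it answers the queries.

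To delete s, remove its links and stop watching it. Then delete s from the structure of C(s), and remove the link (u, C(s)) for every reported disk u.

Each of the n disks lies in one clique and costs O(log⁴ n). Each of the O(n log n) links costs O(log³ n) in Lemma 3 and O(log² n) in the connectivity structure. The total expected time is O(n log⁴ n), and the space is O(n log n). ∎

## 5. Insertions: proof of (b)

The *scale* of s is k(s) = ⌊log₂ r_s⌋. For each cell σ of the grid of side 2^k, let C_σ consist of the disks of scale k with center in σ. This is a clique, since the centers are at most √2·2^k apart and the radii are at least 2^k.

For each k with k(s) ≤ k ≤ log₂ Ψ, link s to C_σ for the O(1) cells σ of side 2^k within distance 2^{k+2} of c_s. If s meets t and r_s ≤ r_t, then |c_s − c_t| ≤ 2r_t < 2^{k(t)+2}. So this is a linked partition with O(log Ψ) links per disk.

Store the cells that have links in one search tree per scale. Each such cell σ has two detectors. One holds C_σ. The other holds the set W_σ of disks whose link to C_σ is not yet live. A union–find structure on the at most 2n disks and nonempty cliques holds the components of H.

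To insert s:

1. Add s to its clique C_σ.
2. While W_σ contains a disk u that meets s, delete u from W_σ and unite u with C_σ.
3. For each link (s, C_τ), query the detector of C_τ. If it finds a disk, unite s with C_τ. Otherwise insert s into W_τ.

Each link causes O(1) detector, search-tree and union operations over its lifetime, and occupies at most one detector entry. Together with Lemma 1, this proves (b). ∎

## 6. Insertions and deletions: proofs of (c) and (d)

Rebuild the structure after every ⌈n/2⌉ updates, so that n is fixed up to a constant factor. We may assume Ψ ≤ n², since otherwise we can afford to recompute all components after each update.

### The graph

The *rim* of s is the set of points of ℤ² ∩ s within distance 2 of the boundary ∂s. It has O(Ψ) points. Every x ∈ ∂s is within distance 2 of a rim point of s, because s contains a unit disk through x and every unit disk contains a lattice point.

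Let C_p be the clique of disks that have p on their rim. Define a graph H on the disks and rim points as follows:

- Join each disk to its rim points.
- Join p and q if 0 < |p − q| ≤ 4 and some disk of C_p meets some disk of C_q.

For each disk s, fix a lattice point g(s) ∈ s. Let s* be a largest present disk containing g(s).

**Lemma 4.** Disks s and t are connected in G(S) if and only if s* and t* are connected in H.

*Proof.* Since s meets s* and t meets t*, it suffices to consider s* and t* in both graphs. Disks connected in H are connected in G(S), because each C_p is a clique.

For the converse, note that two disks whose boundaries share a point x are connected in H, through rim points within distance 2 of x. Call a disk *maximal* if no present disk properly contains it. Both s* and t* are maximal.

Take a path from s* to t* in G(S), and replace each inner disk by a maximal disk containing it. Consecutive disks still meet, and neither properly contains the other. So their boundaries meet, and they are connected in H. ∎

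### Maintaining H

For each pair p, q with 0 < |p − q| ≤ 4 and C_p ∪ C_q nonempty, keep a maximal matching of intersecting disks between a copy of C_p and a copy of C_q. The edge pq exists exactly when this matching is nonempty.

Keep the unmatched disks of each side in a detector. When a disk arrives or loses its partner, query the opposite detector. If a disk is found, remove it from that detector and match the two. Otherwise store the querying disk in its own detector. A deleted unmatched disk is simply removed.

An update thus causes O(Ψ) detector operations, search-tree operations and edge updates in H. Since H has O(Ψn) = n^{O(1)} vertices, this takes O(Ψ log⁴ n) amortized expected time. The space is O(Ψ n log n), and a query in H takes O(log n / log log n) time.

### Finding s*

Let b = 1 + ⌈√(log n)⌉ and h = ⌈log_b Ψ⌉, so h = O(log n / log log n). For 0 ≤ j ≤ h, a *block of height j* is the set of lattice points in a half-open cell of the grid of side b^j. Store each disk s at the inclusion-maximal blocks contained in it. These blocks partition ℤ² ∩ s.

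Only O(1) of them have height h. Each of the others is one of the b² children of a block whose cell meets ∂s, and there are O(1 + Ψ/b^j) such cells at height j. So s is stored at O(b²Ψ) = O(Ψ log n) blocks, and a top-down search finds them in as many steps.

Each block keeps its disks in a search tree ordered by radius, with a pointer to the largest. Each disk s keeps pointers to the h + 1 blocks containing g(s). We keep a record for a block only while some disk is stored there or points to it. This costs O(Ψ log² n) time per update and O(Ψ n log n) space.

The disk s* is the largest of the maxima of these h + 1 blocks, so it is found in O(log n / log log n) time. This proves (c). ∎

### Unit disks

For Ψ = 1 we can take s* = s, and every disk takes part in O(1) matchings. To prove (d), it therefore suffices to give a deterministic detector with linear space and O(log² n) time per operation. It stores unit disks containing a common point p, which we take as the origin, and it is queried with unit disks.

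Let f_t(θ) be the polar equation of the circle of radius 2 about c_t. A unit disk centered at a point x of direction θ meets t exactly when |x| ≤ f_t(θ). So we need the upper envelope of the functions f_t.

Two distinct such circles cross at two points y, y′ with |y − y′| ≥ 2√3. The midpoint of yy′ is the midpoint of the two centers, so it is within distance 1 of the origin. The origin thus lies strictly inside the circle with diameter yy′, and the directions of y and y′ differ by more than 90°.

Within each quadrant, two graphs f_t therefore cross at most once. Extend each graph horizontally to the left. Extend it to the right with slope −a, where a is its value at the left end. Now any two graphs cross exactly once, and the pseudoline structure applies in each quadrant. The primitives are algebraic if we parametrize the direction of (x₁, x₂) by |x₂|/(|x₁| + |x₂|). ∎

## 7. Removing the floor function

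Part (a) uses no rounding. For (b)–(d), we use a short version of the local coordinate systems in the appendix of [1].

Keep a search tree of *anchors* on each axis. When s is inserted, make each coordinate of c_s an anchor unless it is already within Ψ of one. Then put s in the *group* (a, a′) for every pair of current anchors within 3Ψ of its respective coordinates.

Anchors are more than Ψ apart, so s joins O(1) groups. Any two disks that meet share a group, namely one whose anchors were within Ψ of the older disk's coordinates when that disk was inserted. Obsolete anchors disappear at the periodic rebuilds.

Run the construction separately in each group, with origin (a, a′). All groups share one graph H and its disk vertices. Local coordinates are O(Ψ), so rounding is a binary search of O(log Ψ) steps. In (b), one search gives the cells at all scales. These costs fit within the stated bounds.

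Only the query in (c) needs an extra argument. Let s* be the largest of the answers from the groups of s, and let M be a maximal disk containing s. Since M shares a group with s, the disk s* is at least as large as M. It also meets M, so their boundaries meet. Thus s* is connected in H to a maximal disk containing s, and the proof of Lemma 4 applies. ∎
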